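\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}^{{\mathbb A}^1}\!}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{\operatorname{Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\isomto}{\stackrel{\sim}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
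\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{subsection}

\title{{\bf Affine representability of quadrics over an arbitrary ring}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the split affine quadrics $\Q_n$, which are smooth models of motivic spheres, are $\aone$-naive over every commutative ring. More generally, over any base ring, a smooth affine quadric of dimension at least $2$ that is smooth at infinity is $\aone$-naive if and only if its quadratic part is isotropic over the residue field of each of its points. The proof does not use homotopy invariance for torsors, which fails in this generality. It also shows that, over any base ring, the infinite Grassmannian represents vector bundles up to concordance on smooth affine schemes.
\end{abstract}

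\section{Introduction}
Let $k$ be a commutative ring. For $n\geq 1$, consider the smooth affine $k$-schemes
\[
\Q_{2n-1}:\ \sum_{i=1}^n x_iy_i=1,\qquad\qquad \Q_{2n}:\ \sum_{i=1}^n x_iy_i=z(1-z).
\]
They are motivic spheres in the Morel--Voevodsky $\aone$-homotopy category over $k$ \cite{MV,ADF}. A smooth $k$-scheme $X$ is called \emph{$\aone$-naive} if, for every smooth affine $k$-scheme $T$, the simplicial set $\Sing X(T)=X(T\times\Delta^\bullet)$ computes the motivic mapping space from $T$ to $X$ \cite[Definition 2.1.1]{AHWII}.

Asok \cite{Asok} identified $\Q_{2n}$ with $\SO_{2n+1}/\SO_{2n}$ over $\Z$ and deduced that $\Q_{2n}$ is $\aone$-naive when $k$ is a field. He suggested that this should remain true for $k=\Z$. Our first result says that no hypothesis on $k$ is needed: it may be singular, non-reduced or non-Noetherian.

\begin{thmintro}[See Section~\ref{ss:proofs}]\label{thmintro:main}
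Let $k$ be any commutative ring and let $n\geq 1$. Then $\Q_n$ is $\aone$-naive over $k$. In particular, for every smooth affine $k$-scheme $T$ the canonical map
\[
\pi_0(\Sing \Q_n(T))\longrightarrow [T,\Q_n]_{\aone}
\]
is bijective. Moreover, $\Sing\Q_n(T)$ is a Kan complex.
\end{thmintro}

We also determine what happens for quadrics that are not split. Let $F\in k[x_1,\dots,x_m]$ have degree at most $2$, with quadratic part $q$. We call $X=\{F=0\}$ a \emph{smooth affine quadric} if $F$ and its partial derivatives generate the unit ideal. We say that $X$ is \emph{smooth at infinity} if $\{q=0\}\subset{\mathbb P}^{m-1}_k$ is smooth of relative dimension $m-2$.

\begin{thmintro}[See Section~\ref{ss:proofs}]\label{thmintro:classification}
Let $k$ be any commutative ring, and let $X\subset{\mathbb A}^m_k$, $m\geq 3$, be a smooth affine quadric that is smooth at infinity. The following are equivalent.
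\begin{enumerate}[noitemsep,topsep=1pt]
\item $X$ is $\aone$-naive over $k$.
\item The map $\pi_0(\Sing X(T))\to[T,X]_{\aone}$ is injective for every smooth affine $k$-scheme $T$.
\item For every point $a\in X$, the form $q$ is isotropic over the residue field $\kappa(a)$.
\end{enumerate}
\end{thmintro}

\begin{remintro}
The earlier cases of Theorem~\ref{thmintro:main} rest on a criterion of Asok, Hoyois and Wendt \cite[Theorem 2.4.2]{AHWII}. It shows that a homogeneous space $G/H$ is $\aone$-naive if $G\to G/H$ is Nisnevich locally split and Nisnevich torsors under $G$ and $H$ are $\aone$-invariant on smooth affine $k$-schemes. In this way they treated $\Q_{2n-1}$, $\Q_2$ and $\Q_4$ over rings ind-smooth over a Dedekind ring with perfect residue fields, and $\Q_{2n}$ over fields of characteristic different from $2$ \cite{AHWII,AHWIII}. After \cite{Asok}, Guo and Liu \cite{GL} proved the required invariance over rings ind-smooth over a Pr\"ufer ring. This gives $\aone$-naivety of $\Q_n$ over such rings, including $\Z$; see also \cite[Theorem 1.16]{Liu}. The invariance in question is a form of the Bass--Quillen conjecture. It is not known for all regular rings, and it is false for singular ones, already for $H=\SO_2$ over a cuspidal curve.

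Over a field of characteristic $0$, the failure of (2) for a quadric with a rational point and anisotropic $q$ is contained in work of Balwe and Gupta \cite[Theorem 1.1]{BG}. Our proof that (2) implies (3) uses a ``ghost homotopy'', as do their paper and that of Balwe and Sawant on anisotropic groups \cite{BS}.
\end{remintro}

The method applies to Grassmannians as well. Say that two vector bundles on $T$ are \emph{concordant} if they are isomorphic to the restrictions to $T\times\{0\}$ and $T\times\{1\}$ of a vector bundle on $T\times\aone$. The next result is a version of \cite[Theorem 1]{AHWI} with no hypothesis on the base.

\begin{thmintro}[See Section~\ref{ss:bundles}]\label{thmintro:bundles}
Let $k$ be any commutative ring and $T$ a smooth affine $k$-scheme. Concordance is an equivalence relation on rank $r$ vector bundles on $T$, and the set of concordance classes is naturally in bijection with $[T,\Gr_r]_{\aone}$.
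\end{thmintro}

We verify Nisnevich excision for $\Sing X$ directly. The main point is that a homotopy defined over an \'etale $R$-algebra, and starting at an $R$-point, is a member of a polynomial family of homotopies defined over $R$. One may regard this as an unstable analogue of van der Kallen's \'etale descent for the groups $NK_i$ \cite{vdK}.

The essential case is that of an \'etale algebra $R[u]/(p)$ with $p$ monic, where a map must be extended from the divisor $p(u)=0$ to the $(u,t)$-plane. We may assume that $R$ is local and that the problem is solvable on the punctured spectrum. A factorization of matrices on ${\mathbb P}^1$, in the spirit of Horrocks \cite{Horrocks}, extends the map to a neighborhood of the closed fiber. Away from the closed fiber we contract this extension along the curves $tp(u)=s$, which lets us glue it to a constant map. We use Quillen's dilation and patching arguments \cite{Quillen} throughout. The idea of moving homotopies by a locally transitive family of maps is borrowed from Gromov's Oka principle \cite{Gromov}.

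\section{Paths and Nisnevich excision}
In this section $k$ is a commutative ring and $X$ is a finitely presented affine $k$-scheme. Rings are $k$-algebras unless we say otherwise. Section~\ref{ss:criterion} states a criterion for excision, Section~\ref{ss:lifting} reduces it to a lifting problem, and Sections~\ref{ss:finite} and~\ref{ss:general} solve that problem.

\subsection{A criterion for excision}\label{ss:criterion}
The functor $X$ commutes with filtered colimits and finite limits of rings. In particular, two points of $X(A)$ that agree modulo ideals $I$ and $J$ agree modulo $I\cap J$. We put $A[\Delta^n]=A[t_0,\dots,t_n]/(\sum t_i-1)$ and $\Sing X(A)=X(A[\Delta^\bullet])$.

A \emph{path} over $A$ is an element $h\in X(A[t])$; it starts at $h(0)$ and ends at $h(1)$. It is \emph{constant modulo $J$} if $h\equiv h(0)$ modulo $J$. A path over $A/I$ \emph{lifts to} an $A$-algebra $B$ if its image over $B/IB$ is the reduction of a path over $B$. The symbol $\w$ denotes a finite tuple of variables.

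A \emph{Nisnevich square} $(A,A',f)$ consists of an \'etale map $A\to A'$ and an element $f\in A$ with $A/f\cong A'/f$. Such squares are stable under base change, and they satisfy
\[
A=A_f\times_{A'_f}A',\qquad A'_f=A_f+f^MA'\quad\text{for all }M\geq0.
\]
We say that $\Sing X$ \emph{satisfies excision} for $(A,A',f)$ if $\Sing X(A)$ is the homotopy fiber product of $\Sing X(A_f)$ and $\Sing X(A')$ over $\Sing X(A'_f)$. By \cite[Proposition 2.1.3]{AHWII}, a smooth scheme $X$, or a filtered colimit of such, is $\aone$-naive if and only if this holds for all Nisnevich squares of smooth $k$-algebras.

We consider two conditions on $X$, both stable under base change.
\begin{enumerate}[topsep=3pt]
\item[(A)] A closed subgroup scheme $G\subset\GL_N$ acts on $X$, and:
\begin{enumerate}[noitemsep,topsep=1pt]
\item[(A1)] $G$ is the stabilizer of a vector $\nu$ in a representation of $\GL_N$ on a finite free $k$-module;
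\item[(A2)] some open neighborhood $W$ of the identity section of $G$ is isomorphic to an open subscheme of an affine space over $k$;
\item[(A3)] if $I$ is an ideal in the Jacobson radical of $A$, and $a,a'\in X(A)$ agree modulo $I$, then $a'=\alpha a$ for some $\alpha\in G(A)$ with $\alpha\equiv1$ modulo $I$.
\end{enumerate}
\item[(E)] There is an automorphism $\epsilon$ of $X\times{\mathbb A}^r$ over ${\mathbb A}^r$, with $\epsilon(0)=\mathrm{id}$, having the following property. Let $E(A)$ be the group of automorphisms of $X_A$ generated by the $\epsilon(w)$, $w\in A^r$. Then, for each field $L$ over $k$, every $E(L[t])$-orbit in $X(L[t])$ contains a constant path.
\end{enumerate}
For an arbitrary ideal $I$, applying (A3) to $(1+I)^{-1}A$ gives such an $\alpha$ in $G(A_g)$ for some $g\in1+I$.

\begin{thm}\label{thm:criterion}
Assume that $X$ satisfies \textup{(A)}, and that there is a Nisnevich covering $\{\Spec k_i\to X\}$ such that each $k_i$-scheme $X_{k_i}$ satisfies \textup{(E)}. Then $\Sing X(A)$ is a Kan complex for every $k$-algebra $A$, and $\Sing X$ satisfies excision for every Nisnevich square of $k$-algebras.
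\end{thm}

For the rest of this section we assume (A).

\subsection{Lifting and patching paths}\label{ss:lifting}
\subsubsection*{Moving the starting point}

\begin{lem}[Dilation, cf.\ \cite{Quillen}]\label{lem:dilation}
Let $f\in A$, $y\in X(A)$ and $h\in X(A_f[\w])$, with $h(0)=y$ over $A_f$. For all large $M$ there is $h'\in X(A[\w])$ with $h'(0)=y$ and $h'=h(f^M\w)$ over $A_f$. If $h\equiv y$ modulo an ideal $J\subset A$, we can arrange that $h'\equiv y$ modulo $J$.
\end{lem}

\begin{proof}
The colimit of $A[\w]\to A[\w]\to\cdots$ along $\w\mapsto f\w$ is $A\times_{A_f}A_f[\w]$. Apply $X$ to this identity, and to the same identity for $A/J$.
\end{proof}

\begin{lem}\label{lem:transport}
Let $h$ be a path over $A$, and let $y\in X(A)$ agree with $h(0)$ modulo $I$. There is a path $h'$ starting at $y$ with $h'\equiv h$ modulo $I$. If $h$ is constant modulo an ideal $J$, then $h'$ can be chosen constant modulo $J$.
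\end{lem}

\begin{proof}
Choose $g\in1+I$ and $\alpha\in G(A_g)$ with $\alpha\equiv1$ modulo $I$ and $\alpha h(0)=y$. Apply Lemma~\ref{lem:dilation} to $\alpha h$. We have $A/I=A_g/I$, and $\alpha h(g^Mt)\equiv h(t)$ modulo $I$.
\end{proof}

Thus a path that lifts has a lift starting at any prescribed lift of its starting point.

\begin{lem}\label{lem:convex}
Let $h_0,h_1$ be paths over $A$ that have the same starting point and agree modulo $I$. There is a path $\eta(\tau)$ over $A[t]$ from $h_0$ to $h_1$ that is constant modulo $tI$.
\end{lem}

\begin{proof}
The points $h_0(r),h_1(r)\in X(A[r])$ agree modulo $rI$. Lemma~\ref{lem:transport}, applied to the path $s\mapsto h_0(r+s)$, gives $H\in X(A[r,s])$ with $H(r,0)=h_1(r)$ and $H\equiv h_0(r+s)$ modulo $rI$. Put $\eta=H(\tau t,(1-\tau)t)$.
\end{proof}

\begin{lem}\label{lem:kan}
Let $I\subset A$ be an ideal. Suppose that, for every polynomial ring $P$ over $A$, a path over $P/IP$ lifts to $P$ as soon as its starting point does. Then $\Sing X(A)\to\Sing X(A/I)$ is a Kan fibration. In particular, taking $I=A$, the simplicial set $\Sing X(A)$ is always a Kan complex.
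\end{lem}

\begin{proof}
Choose coordinates on $\Delta^n$ in which a given horn is $t_1\cdots t_n=0$. A lifting problem for this horn is a point of $X$ over $A[t_1,\dots,t_n]/(t_1\cdots t_nI)$. We show by induction on $n$, for all $P$ in place of $A$, that such a point lifts to $P[t_1,\dots,t_n]$.

Put $P'=P[t_1,\dots,t_{n-1}]$ and $I'=t_1\cdots t_{n-1}IP'$. The point amounts to a path over $P'/I'$, in the variable $t_n$, together with a lift of its starting point. The path lifts to $P'$: by hypothesis if $n=1$, and by the induction hypothesis for $P[t_n]$ if $n>1$. Lemma~\ref{lem:transport} corrects the starting point.
\end{proof}

\subsubsection*{Induced paths}

\begin{defn}
Let $R\to S$ be \'etale. A path $h$ over $S$ starting at a point $x\in X(R)$ is \emph{induced} from $R$ if
\[
h(t)=Z(v,t)\quad\text{for some } Z\in X(R[\w,t])\text{ with }Z(\w,0)=x\text{ and some tuple $v$ in }S.
\]
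The map $R\to S$ is \emph{tame} if, for every $R$-algebra $A$, every path over $S_A=S\otimes_RA$ that starts at a point of $X(A)$ is induced from $A$.
\end{defn}

An induced path lifts along every surjection of $R$-algebras onto an $S$-algebra, because $v$ lifts. Conversely, if $h$ lifts along one surjection $R[\w]\to S$, then it is induced, by Lemma~\ref{lem:transport}. Tameness is stable under base change. A localization $R\to R_g$ is tame: in the notation of Lemma~\ref{lem:dilation}, take $Z(w,t)=h'(wt)$ and $v=g^{-M}$.

\begin{lem}\label{lem:relative}
Let $R\to S$ be tame, and let $h$ be a path over $S$ starting at $x\in X(R)$ that is constant modulo an ideal $J\subset R$. Then $Z$ can be chosen with $Z\equiv x$ modulo $J$.
\end{lem}

\begin{proof}
Fix a surjection $R[\w]\to S$, $\w\mapsto v$, with kernel $I$. Put $D=R\times_{R/J}R$. By flatness $S_D=S\times_{S/JS}S$, so $(h,x)$ is a path over $S_D$. By tameness it lifts to a path over $D[\w]$ starting at $(x,x)$. This is a pair of paths $Z_1,Z_2$ over $R[\w]$, starting at $x$ and congruent modulo $J$, with $Z_1(v,t)=h$ and $Z_2(v,t)=x$.

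The path $\tau\mapsto Z_2(\w,(1-\tau)t)$ over $R[\w,t]$ runs from $Z_2$ to $x$ and is constant modulo $tI$. By Lemma~\ref{lem:transport}, it is congruent modulo $J$ to a path that starts at $Z_1$ and is constant modulo $tI$. The end point $Z$ of this new path satisfies $Z\equiv x$ modulo $J$ and $Z\equiv Z_1$ modulo $tI$, as required.
\end{proof}

Fix a Nisnevich square $(A,A',f)$. For an $A$-algebra $B$, put $B'=B\otimes_AA'$ and
\[
\cP(B)=\{(x,h,y)\mid x\in X(B_f),\ y\in X(B'),\ h\text{ a path over $B'_f$ from $x$ to }y\}.
\]
We identify $X(B)$ with the set of triples in which $h$ is constant.

\begin{lem}\label{lem:straighten}
Let $\xi=(x,h,y)\in\cP(A)$.
\begin{enumerate}[noitemsep,topsep=1pt]
\item If $h$ is induced from $A_f$, then $\xi$ is joined to a point $\zeta\in X(A)$ by a chain of two elements of $\cP(A[\tau])$. Moreover, $x$ and $\zeta$ are joined by a path over $A_f$.
\item If $A_f\to A'_f$ is tame and $h$ is constant modulo an ideal $J\subset A$, then the chain can be chosen constant modulo $J$. In particular, $\zeta\equiv\xi$ modulo $J$.
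\end{enumerate}
\end{lem}

\begin{proof}
Write $h=Z(v,t)$ with $Z\in X(A_f[\w,t])$. Lemma~\ref{lem:dilation} gives $M$ and $y'\in X(A'[\w])$ with $y'(0)=y$ and $y'=Z(v-f^M\w,1)$ over $A'_f$. Write $v=v'+f^Mv''$, with $v'$ a tuple in $A_f$ and $v''$ a tuple in $A'$. The chain is
\[
\bigl(x,\ Z(v-\tau f^Mv'',t),\ y'(\tau v'')\bigr),\qquad
\bigl(Z(v',\tau),\ Z(v',\tau+(1-\tau)t),\ y'(v'')\bigr).
\]
In case (2), Lemmas~\ref{lem:relative} and~\ref{lem:dilation} allow us to take $Z\equiv x$ and $y'\equiv y$ modulo $J$.
\end{proof}

\begin{lem}\label{lem:patching}
Let $h$ be a path over $A/I$ whose starting point lifts to $y\in X(A)$.
\begin{enumerate}[noitemsep,topsep=1pt]
\item Let $(A,A',f)$ be a Nisnevich square with $A_f\to A'_f$ tame. If $h$ lifts to $A_f$ and to $A'$, then it lifts to $A$.
\item The elements $f\in A$ such that $h$ lifts to $A_f$ form an ideal. If $h$ lifts to every local ring of $A$, then it lifts to $A$.
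\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose both lifts to start at $y$. By Lemma~\ref{lem:convex} they are joined over $A'_f[t]$ by a path that is constant modulo $tI$. This gives an element of $\cP(A[t])$ whose reduction modulo $tI$ is the point $(y,h)\in X(A[t]/tI)$. Lemma~\ref{lem:straighten}(2), over $A[t]$, lifts this point to $X(A[t])$.

For (2), the set in question is stable under multiplication by $A$. It is stable under addition by (1), applied to the squares $(A_{f+g},A_{(f+g)g},f)$. The last assertion follows by finite presentation.
\end{proof}

In (2) only primes containing $I$ need to be checked, since at the others the constant path is a lift.

\begin{prop}\label{prop:excision}
If $(A,A',f)$ is a Nisnevich square and $A_f\to A'_f$ is tame, then $\Sing X$ satisfies excision for $(A,A',f)$.
\end{prop}

\begin{proof}
For any ring $B$, a path over $B[r]/(r-r^2)=B\times B$ lifts to $B[r]_r$ and to $B[r]_{1-r}$. By Lemmas~\ref{lem:patching} and~\ref{lem:kan}, evaluation at $r=0,1$ is therefore a Kan fibration
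\[
\Sing X(B[r])\longrightarrow\Sing X(B)\times\Sing X(B).
\]
Since $\Sing X$ is $\aone$-invariant, this is a path object. Taking $B=A'_f$, we see that $\cP(A[\Delta^\bullet])$ is a Kan complex that models the homotopy fiber product.

Consider an $n$-simplex $(x,h,y)$ of this complex whose boundary lies in the Kan subcomplex $X(A[\Delta^\bullet])$. Then $h$ is constant modulo $J=\bigcap_i(t_i)\subset A[\Delta^n]$. An element of $\cP(A[\Delta^n][\tau])$ that is constant modulo $J$ defines a simplicial homotopy relative to the boundary. So, by Lemma~\ref{lem:straighten}(2), the simplex is homotopic relative to its boundary to a simplex of the subcomplex. As this holds for all $n\geq0$, the inclusion is a weak equivalence.
\end{proof}

\subsection{Finite \'etale extensions}\label{ss:finite}
The following proposition is the main step.

\begin{prop}\label{prop:finite}
Assume that $X_R$ satisfies \textup{(E)}. Let $p\in R[u]$ be monic, with $p(0)\in R^\times$, and suppose that $S=R[u]/(p)$ is \'etale over $R$. Then $R\to S$ is tame.
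\end{prop}

\begin{proof}
The hypotheses are stable under base change. So it suffices to show that a path $h$ over $S$ starting at $x\in X(R)$ lifts to $R[u]$. Write $\theta\in S$ for the class of $u$.

\medskip\noindent{\bf Step 1. Reductions.}
By Lemma~\ref{lem:patching}, the elements $a\in R$ such that $h$ lifts to $R_a[u]$ form an ideal, and $h$ lifts to $R_\fp[u]$ exactly when $\fp$ does not contain it. If the ideal is proper, localize at a minimal prime over it. It is therefore enough to lift $h$ under the following assumption:
\begin{equation}\label{eq:punctured}
(R,\fm)\text{ is local, and $h$ becomes induced over $R_\fp$ for every prime }\fp\neq\fm.
\end{equation}

The ring $S/\fm S$ is a finite product of fields. By (E), some $e\in E((S/\fm S)[t])$ carries the reduction of $h$ to a constant path. Lift $e$ to $\tilde e(t)\in E(R[u,t])$ by lifting its parameters, and replace $h$ by $\tilde e(0)^{-1}\tilde e(t)h$. This does not affect the existence of lifts over $R$ or $R_\fp$, and now $h\equiv x$ modulo $\fm tS[t]$. By (A3) there are
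\[
g\in1+\fm tS[t],\qquad\alpha\in G(S[t]_g),\qquad\text{with }\alpha\equiv1\bmod\fm t\ \text{ and }\ h=\alpha x.
\]

\medskip\noindent{\bf Step 2. A Nisnevich square.}
Let $s$ be a new variable, and put
\[
B=(1+\fm sR[s])^{-1}R[s],\qquad\fa=\fm sB,\qquad C=B[u].
\]
The ideal $\fa$ lies in the Jacobson radical of $B$. In $S[u]$, put $z=u-\theta$ and write $p=zp_1$. Then $p_1\equiv p'(\theta)$ modulo $z$, and $p'(\theta)$ is a unit. Let $d=\deg g$ and
\[
\pi=z\cdot z^dg(s/z)\in S\otimes_RC.
\]
This polynomial is monic in $u$ and congruent to $z^{d+1}$ modulo $\fa$. Its norm $\Pi\in C$ is monic, divisible by $p$, and congruent to $p^{d+1}$ modulo $\fa$. Write $\Pi=\pi\rho$ in $S\otimes_RC$, so that $\rho\equiv p_1^{d+1}$ modulo $\fa$. Set $C'=(S\otimes_RC)_{\rho p_1}$.

The ring $(S\otimes_RC)/\pi$ is finite over $B$, so its Jacobson radical contains $\fa$ and $z$. Hence $p_1$ and $\rho$ are units in it, and it equals $C'/\Pi$. Thus $C/\Pi\to C'/\Pi$ is a map of free $B$-modules of the same finite rank. Modulo $(\fa,p)$ both rings become $S\otimes_RB/\fa$. By Nakayama's lemma the map is surjective, hence bijective. So $(C,C',\Pi)$ is a Nisnevich square, and therefore so is $(C,C',p)$.

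\medskip\noindent{\bf Step 3. Factorization.}
Both $z$ and $g(s/z)$ are units of $C'_\Pi$. So $\alpha(s/z)\in G(C'_\Pi)$ is defined, and it is congruent to $1$ modulo $\fa$. Since $\Pi$ is monic, $V(\Pi)$ is closed in ${\mathbb P}^1_B$. Its complement $U$ contains the section $u=0$, because $p(0)$ is a unit. Use $\alpha(s/z)$ to glue the trivial rank $N$ bundles on $U$ and $\Spec C'$ to a vector bundle on ${\mathbb P}^1_B$.

This bundle is trivial modulo $\fa$, hence on the fiber over each closed point of $\Spec B$. By cohomology and base change it is pulled back from $B$. It is also trivialized along $u=0$. We obtain $\alpha_-\in\GL_N(U)$ and $\alpha_+\in\GL_N(C')$ with
\begin{equation}\label{eq:birkhoff}
\alpha_-=\alpha_+\,\alpha(s/z)\ \text{ over }C'_\Pi,\qquad\alpha_-|_{u=0}=1.
\end{equation}
With $\nu$ as in (A1), the vectors $\alpha_-\nu$ and $\alpha_+\nu$ glue to a vector of global functions on ${\mathbb P}^1_B$. It is constant, hence equal to $\nu$. Thus $\alpha_\pm$ are points of $G$. The same argument, applied to the matrices themselves modulo $\fa$, gives $\alpha_\pm\equiv1$ modulo $\fa$. After inverting an element of $1+\fa C'$, which is a unit modulo $\Pi$, we may assume that $\alpha_+\in W(C')$.

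By finite presentation, the two Nisnevich squares, the points $\alpha_-\in G(U)$ and $\alpha_+\in W(C')$, the relations \eqref{eq:birkhoff}, and the congruence $\alpha_+\equiv1$ modulo $s$ all descend to $R[s]_b$ for some $b\in1+\fm sR[s]$. \emph{From now on $B$ denotes $R[s]_b$}, and $C=B[u]$ and $C'$ denote the descended rings. Put $c=1-b\in\fm sR[s]$.

\medskip\noindent{\bf Step 4. Extension near the closed fiber.}
Make $A=R[u,t]$ into an $R[s]$-algebra by $s\mapsto tp(u)$. Then $A_b=C[t]/(tp-s)$, so $A_{bp}=C_p$. Since $s$ divides $c$, we have
\[
A_{bc}=C_{cp},\qquad A_b/p=A/p=S[t].
\]
The points
\[
\alpha_-x\in X(C_\Pi),\qquad\alpha_+h(p_1t)\in X(A_b\otimes_CC')
\]
agree over $C'_\Pi$ by \eqref{eq:birkhoff}, because $p_1t=s/z$ there. Along the Nisnevich square $(A_b,A_b\otimes_CC',\Pi)$ they glue to a point $Y\in X(A_b)$. Modulo $p$ we have $s=z=0$ in $A_b\otimes_CC'$, so
\begin{equation}\label{eq:restriction}
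Y\equiv h(p'(\theta)t)\bmod p.
\end{equation}
The image of $Y$ in $X(C_p)$ takes the value $x$ at $u=0$.

\medskip\noindent{\bf Step 5. Contraction away from the closed fiber.}
We claim that $x$ and $Y$ are joined by a path over $C_{cp}$. Consider the path
\[
K(\tau)=\alpha_+\,h\bigl((1-\tau)s/z\bigr)
\]
over $C'_{cp}$. It runs from $Y\in X(C_{cp})$ to $\alpha_+x\in X(C'_c)$.

This path is induced from $C_{cp}$. To see this, choose a surjection $C_{cp}[\w]\to C'_{cp}$, with kernel $I$. By Lemma~\ref{lem:patching}(2), it suffices to lift $K$ to the local ring $O$ of $C_{cp}[\w]$ at a prime containing $I$. Since $c\in\fm R[s]$ is a unit in $O$, this prime lies over some $\fp\neq\fm$. By \eqref{eq:punctured}, the path $h$ lifts along $O\to O/IO$. So does the element $s/z$. So does $\alpha_+$, because $W$ is open in an affine space and $O$ is local. Hence $K$ lifts.

Apply Lemma~\ref{lem:straighten}(1) to the square $(C_c,C'_c,p)$. It gives $\zeta\in X(B_c[u])$ joined to $Y$ by a path over $C_{cp}$. Setting $u=0$ in this path joins $\zeta(0)$ to $x$ over $B_c$. Finally, $\zeta(\tau u)$ joins $\zeta(0)$ to $\zeta$. The claim follows, since $\Sing X(C_{cp})$ is a Kan complex.

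\medskip\noindent{\bf Step 6. Gluing.}
The points $x\in X(A_c)$ and $Y\in X(A_b)$, with the path of Step 5, form an element of $\cP(A)$ for the square $(A,A_b,c)$. The path is constant modulo $p$, since $p$ is a unit in $A_{bc}$. By Lemma~\ref{lem:straighten}(2) and \eqref{eq:restriction}, there is a point of $X(R[u,t])$ congruent to $h(p'(\theta)t)$ modulo $p$. Multiplying $t$ by a lift of $p'(\theta)^{-1}$ to $R[u]$ gives a lift of $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{ss:general}
By Lemma~\ref{lem:kan} and Proposition~\ref{prop:excision}, it suffices to show that every \'etale map of $k$-algebras is tame. Thus we are given a ring $A$, a point $x\in X(A)$, and a path starting at $x$ over an \'etale $A$-algebra. Replace $k$ by $A$ and pull back the given covering along $x$. We may then assume that $X$ satisfies (E) over a Nisnevich covering of $\Spec k$, and we must show that a given \'etale $k$-algebra is tame.

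A Nisnevich covering of an affine scheme has sections over finitely many finitely presented locally closed subschemes whose union is the whole scheme \cite[Appendix A]{BH}. Hence a finite subcovering descends to a Nisnevich covering of $\Spec k_0$, for a finitely generated subring $k_0\subset k$. We may assume that the given \'etale algebra descends as well.

Let $R$ be a Noetherian $k_0$-algebra of finite dimension $d$, and let $S$ be an \'etale $R$-algebra. Say that \emph{$S/R$ is tame} if $k\otimes_{k_0}R\to k\otimes_{k_0}S$ is tame. We prove by induction on $d$ that this always holds, starting from the zero ring.

First note that the question is local:
\begin{enumerate}[topsep=3pt]
\item[$(*)$] $S/R$ is tame if, for each prime $\mathfrak q$ of $S$, lying over $\fp\subset R$, there is $e\in S\smallsetminus\mathfrak q$ such that $(S_e)_\fp/R_\fp$ is tame.
\end{enumerate}
Indeed, let $A$ be a $k\otimes_{k_0}R$-algebra and write $S_A=A[\w]/I$. Let $O$ be the local ring of $A[\w]$ at a point of $\Spec S_A$ above $\mathfrak q$. Then $O\to O/IO$ is a surjection of $A_\fp$-algebras onto an $S_e\otimes_RA_\fp$-algebra. So the paths in question lift to $O$, and Lemma~\ref{lem:patching}(2) applies.

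By $(*)$ we may assume that $(R,\fm)$ is local. Over the henselization of $R$, the covering has a section, and $S$ becomes a product of finite \'etale local algebras and an algebra with empty closed fiber. Each local factor is generated by a lift of a nonzero primitive element of its residue field. Hence there is an \'etale neighborhood $R'$ of $\fm$, with trivial residue extension, such that $X$ satisfies (E) over $k\otimes_{k_0}R'$ and
\[
S\otimes_RR'=S_\infty\times\prod_iR'[u]/(p_i),
\]
where the $p_i$ are monic with unit constant term and $\fm S_\infty=S_\infty$.

We can shrink $R'$ to obtain a Nisnevich square, as in \cite{Lindel}. By the local structure of \'etale maps, we may take $R'=(R[y]/(f+yP))_g$, with $f\in\fm$, $P,g\in R[y]$ and $P(0),g(0)\in R^\times$. After inverting $P$ we have $R'/f=R/f$.

Now $(S\otimes_RR')/R'$ is tame by $(*)$. For the factors $R'[u]/(p_i)$ we use Proposition~\ref{prop:finite}. For $S_\infty$ we use the induction hypothesis, since its primes lie over primes of $R'$ of height less than $d$. As $\dim R_f<d$, the induction hypothesis also shows that $S_f/R_f$ and $R'_f/R_f$ are tame.

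Finally, let $A$ be a $k\otimes_{k_0}R$-algebra, and let $h$ be a path over $S_A=A[\w]/I$ starting at a point of $X(A)$. We have shown that $h$ lifts to $A_f[\w]$ and to $(A\otimes_RR')[\w]$. Since $R'_f/R_f$ is tame, Lemma~\ref{lem:patching}(1) shows that $h$ lifts to $A[\w]$. Thus $S/R$ is tame. \qed

\section{Orthogonal group actions on affine quadrics}
Section~\ref{ss:conditions} checks conditions (A) and (E) for quadrics, without inverting $2$. Section~\ref{ss:proofs} deduces Theorems~\ref{thmintro:main} and~\ref{thmintro:classification}.

\subsection{Cayley and Eichler transformations}\label{ss:conditions}
Condition (A) comes from a characteristic-free form of the classical Cayley parametrization.

\begin{prop}\label{prop:A}
Every smooth affine quadric satisfies \textup{(A)}.
\end{prop}

\begin{proof}
Write $F(x)=x^Tbx+c^Tx+c_0$, where $b$ is an $m\times m$ matrix. On $k^m\oplus k^m$ consider the quadratic form
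\[
\Phi(x,y)=x^Tbx+y^Tx,
\]
whose polar form is nondegenerate. Let $G\subset\GL_{2m}$ be the stabilizer of $\Phi$ and of the linear forms $y_1,\dots,y_m$. It satisfies (A1). It acts on $X$, which we identify with $\{y=c,\ \Phi=-c_0\}$.

Put $\xi=(b+b^T)x+y$, so that $\xi=\nabla F(x)$ on $X$. Under the polar form, $y_i$ corresponds to the vector $(e_i,-(b+b^T)e_i)$. These vectors are fixed by $G$, and they span $\{\xi=0\}$. So every point of $G$ has the form $(x,y)\mapsto(x+\phi\xi,y)$ for a unique matrix $\phi$. Such a map changes $\Phi$ by $\xi^T(\phi+\phi^Tb\phi)\xi$, and it is automatically invertible if it preserves $\Phi$. Therefore
\[
G\cong\{\phi\mid M^T\phi\text{ is alternating}\},\qquad\text{where }M=1+b^T\phi.
\]
Let $W$ be the open subscheme where $M$ is invertible. The mutually inverse formulas
\[
\omega=\phi M^{-1}=(M^{-1})^T(M^T\phi)M^{-1},\qquad\phi=\omega(1-b^T\omega)^{-1}
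\]
identify $W$ with the scheme of alternating matrices $\omega$ such that $1-b^T\omega$ is invertible. This proves (A2).

Let $a,a'$ and $I$ be as in (A3). Put $d=a'-a$, $\xi=\nabla F(a)$ and $\eta=\xi+b^Td$. Then $d^T\eta=F(a')-F(a)=0$. The vector $\xi$ is unimodular by smoothness, hence so is $\eta$. Choose $e$ with $e^T\eta=1$ and put $\omega=de^T-ed^T$. Then $\omega\equiv0$ modulo $I$, $\omega\eta=d$, and $(1-b^T\omega)\eta=\xi$. The corresponding $\phi$ satisfies $\phi\xi=d$, so it carries $a$ to $a'$.
\end{proof}

\begin{prop}\label{prop:E}
A smooth affine quadric of the form $x_1x_2=F'(x')$, where $x'=(x_3,\dots,x_m)$, satisfies \textup{(E)}.
\end{prop}

\begin{proof}
Let $q'$ be the quadratic part of $F'$. For $w\in{\mathbb A}^{m-2}$, the Eichler transformation
\[
\epsilon_1(w)(x_1,x_2,x')=\bigl(x_1,\ x_2+w^T\nabla F'(x')+x_1q'(w),\ x'+x_1w\bigr)
\]
is an automorphism of $X$ with inverse $\epsilon_1(-w)$. Define $\epsilon_2$ by exchanging $x_1$ and $x_2$, and put $\epsilon(w_1,w_2)=\epsilon_1(w_1)\epsilon_2(w_2)$.

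Consider an $E(L[t])$-orbit in $X(L[t])$. For each of its members, $x_1$, $x_2$ and the entries of $\nabla F'(x')$ generate the unit ideal. If $x_1=x_2=0$, then $\epsilon_2$ can be used to make $x_1$ nonzero. So we may choose a member in which one of $x_1,x_2$, say $x_1$, is nonzero of the least possible degree $\delta$. Using $\epsilon_1$, arrange that all entries of $x'$ have degree less than $\delta$, where $\deg0=-\infty$. If $\delta=0$, then $x'=0$ and the path is constant.

Suppose $\delta>0$. Then $\deg F'(x')\leq2\delta-2$, so $\deg x_2<\delta$, and minimality forces $x_2=0$. Since $x_1$ is not a unit, some entry $\ell$ of $\nabla F'(x')$ is nonzero, and $\deg\ell<\delta$. Using $\epsilon_2$ we can add any multiple of $\ell$ to $x_1$, and so make $x_1$ nonzero of degree at most $\deg\ell$. This contradicts minimality.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmintro:main} and~\ref{thmintro:classification}}\label{ss:proofs}

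\begin{proof}[Proof of Theorem~\ref{thmintro:main}]
Propositions~\ref{prop:A} and~\ref{prop:E} apply to $\Q_n$. Conclude by Theorem~\ref{thm:criterion} and \cite[Proposition 2.1.3]{AHWII}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmintro:classification}]
It is clear that (1) implies (2).

Assume (3), and let $a\in X$. By smoothness at infinity, an isotropic vector over $\kappa(a)$ lifts to an isotropic vector over the henselization of ${\mathcal O}_{X,a}$, and the polar form pairs it with some vector to give $1$. So $q$ splits off a hyperbolic plane. After an affine change of coordinates, $X$ takes the form in Proposition~\ref{prop:E}. This change of coordinates is defined over a Nisnevich neighborhood of $a$. Thus Theorem~\ref{thm:criterion} applies and gives (1).

Now suppose that $q$ is anisotropic over $K=\kappa(a)$ for some $a\in X$. We show that (2) fails. Since $m\geq3$, the field $K$ is infinite. Every path over $K$ is constant, since the leading coefficient of a non-constant one would be an isotropic vector. Let $R={\mathcal O}_{X,a}$, and let $x\in X(R)$ be the tautological point.

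Choose a plane in $K^m$ on which the polar form of $q$ is nondegenerate and the differential of $F$ at $x$ is nonzero. This is possible because both conditions are open and non-empty. Lift the plane to a direct summand $P\subset R^m$, so that $R^m=P\oplus P^\perp$. After a translation, $F$ is the sum of $q|_P$ and a function on $P^\perp$, and the $P$-component of $x$ is nonzero over $K$. We can identify $P$ with a quadratic \'etale algebra $S=R[u]/(p)$ so that $q|_P$ is a unit times the norm. The polynomial $p$ is irreducible over $K$; let $\theta,\bar\theta\in S$ be its roots. Elements of norm one act on $X_R$ by multiplication on $P$. Put
\[
\lambda=\frac{u-\theta}{u-\bar\theta},\qquad y(u)=\lambda^2\cdot x\in X(R[u]_p).
\]

We claim that $y$ and $x$ are joined by a path over $S[u]_p$. Over $S$, the plane $P$ has coordinates $x_1,x_2$ in which the norm is $x_1x_2$ and $\lambda$ acts by $(\lambda,\lambda^{-1})$. Choose $w\in P^\perp$ nonzero over $K$, so that $q(w)$ is a unit. Consider the affine subspace where the $P^\perp$-component differs from that of $x$ by a multiple $rw$. On it, the equation $F/q(w)=0$ reads
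\[
\det\begin{pmatrix}r&x_1\\ cx_2&\beta-r\end{pmatrix}=\gamma,
\]
for some constants $\beta,\gamma$ and a unit $c$. The group $\operatorname{SL}_2$ acts on this closed subscheme of $X_S$ by conjugation, and $\operatorname{diag}(\lambda,\lambda^{-1})$ carries $x$ to $y$. This matrix is a product of elementary matrices, which proves the claim.

As $y$ is not constant over $K$, there are $u_0,u_1\in R$ such that $y(u_0)\neq y(u_1)$ in $X(K)$; note that the $p(u_i)$ are units. Spread all the data out to an affine open neighborhood $T$ of $a$ in $X$. Apply excision for the motivic localization of $X$ to the square obtained from $(R[u],S[u]_{u-\bar\theta},p)$. By the claim, $y$ and $x$ glue to a class in $[T\times\aone,X]_{\aone}$. Hence $y(u_0)$ and $y(u_1)$ agree in $[T,X]_{\aone}$. They differ in $\pi_0(\Sing X(T))$, because they differ in $\pi_0(\Sing X(K))=X(K)$.
\end{proof}

\begin{rem}
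Over ${\mathbb R}$, and for $m\geq3$, the sphere $x_1^2+\dots+x_m^2=1$ is not $\aone$-naive, while the two-sheeted hyperboloid $x_1x_2=1+x_3^2+\dots+x_m^2$ is. The point stabilizer of the latter in $\SO(q)$ is anisotropic. Condition (3) can also hold when $q$ is anisotropic over $k$. For example, $x_1^2+x_2^2+x_3^2=-1$ is $\aone$-naive over $\Z[1/2]$, because if $-1$ is a sum of three squares in a field, then it is a sum of two.
\end{rem}

\section{Applications}
We record consequences for maps to motivic spheres and for vector bundles. Since $k$ is arbitrary, they apply to every affine scheme, regarded as smooth over itself.

\subsection{Motivic cohomotopy}

\begin{cor}
Let $k$ be a commutative ring, $T$ a smooth affine $k$-scheme and $n\geq1$. Every class in $[T,\Q_n]_{\aone}$ is represented by a morphism of schemes. Two morphisms represent the same class if and only if they are the two ends of a single morphism $T\times\aone\to\Q_n$.
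\end{cor}

\begin{proof}
This follows from Theorem~\ref{thmintro:main}, since two vertices in the same component of a Kan complex are joined by an edge.
\end{proof}

In particular, elementary homotopy is an equivalence relation on $\Q_n(A)$ for every commutative ring $A$. For even $n$ and regular rings containing a field of characteristic different from $2$, this was proved by Mandal and Mishra \cite[\S3]{MM}.

\subsection{Vector bundles}\label{ss:bundles}

\begin{proof}[Proof of Theorem~\ref{thmintro:bundles}]
Let $X_N$ be the scheme of idempotent $N\times N$ matrices of rank $r$, with $G=\GL_N$ acting by conjugation. Conditions (A1) and (A2) are clear. For (A3), given idempotents $e\equiv e'$, take $\alpha=e'e+(1-e')(1-e)$. Condition (E) holds for conjugation by elementary matrices, because finitely generated projective $L[t]$-modules are free and $\operatorname{SL}_N(L[t])$ is generated by elementary matrices.

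Theorem~\ref{thm:criterion} therefore applies to $X_N$. Its conclusions pass to the filtered colimit $X_\infty$ along $e\mapsto e\oplus0$. Taking images defines compatible maps $X_N\to\Gr_{r,N}$, which are torsors under vector bundles. Hence $X_\infty\to\Gr_r$ is an $\aone$-weak equivalence, and
\[
\pi_0(\Sing X_\infty(T))\isomto[T,\Gr_r]_{\aone}.
\]

Every rank $r$ bundle on $T$ or $T\times\aone$ is the image of an idempotent. Idempotents with isomorphic images become conjugate after stabilization. By Whitehead's lemma they then become conjugate by a product of elementary matrices, so they are joined by a path. Thus idempotents with concordant images lie in the same component of $\Sing X_\infty(T)$. The converse holds because $\Sing X_\infty(T)$ is a Kan complex.
\end{proof}

\end{document}
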